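\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\al}{\alpha}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dc}{{\dot\gamma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}

\title{The Celestial Chiral Algebra of Self-Dual Gravity\\ on ALE Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tree-level celestial chiral algebra of self-dual gravity on every hyperk\"ahler ALE four-manifold, of type $A$, $D$ or $E$ and with arbitrary moduli. Exact plane waves on these spaces are traces of exponentials of Kronheimer's matrices, and we compute the OPE of their soft modes to all orders in the moduli. We derive the same OPE on space-time, by solving for the two-graviton perturbiner in closed form on an arbitrary hyperk\"ahler background. On Eguchi-Hanson space this extends a calculation of Bittleston, Heuveline \& Skinner from first order in the deformation to all orders. The loop algebra they found is exceptional: the algebra of modes can be a loop algebra only when the three K\"ahler classes span a line. In every case it determines the metric up to scale. The OPE and the reconstruction of the metric are also obtained for self-dual Yang-Mills.
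\end{abstract}

\section{Introduction}

In celestial holography, collinear singularities of scattering amplitudes are read as operator products on the celestial sphere. For two positive helicity gravitons in flat space the singularity is governed by the splitting function $-[12]/\la12\ra$, and the conformally soft modes close into the loop algebra of the Poisson algebra of $\C^2$ \cite{GHPS,Strominger}. Twistor theory accounts for this celestial chiral algebra (CCA) by identifying $\C^2$ with a fibre of twistor space over $\CP^1$ \cite{AMS,CP}.

Bittleston, Heuveline \& Skinner \cite{BHS} showed that curvature can deform the CCA; see also \cite{Heuveline}. The twistor fibres of Eguchi-Hanson space are the quadrics
\begin{equation}\label{eq:quadric}
XY=Z^2-c^2(\lambda)\,,
\end{equation}
and the CCA is the loop algebra of their Poisson algebra $W(\infty)$. Those authors found its structure constants in the basis of soft modes of scattering states. They confirmed the result on space-time to first order in $c^2$, assuming in the gravitational case that certain logarithms cancel. They also anticipated an extension to other asymptotically locally Euclidean (ALE) spaces, and asked whether geometry can produce CCAs more complicated than loop algebras.

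\medskip

In this paper we treat all hyperk\"ahler ALE spaces $M$, asymptotic to $\R^4/\Gamma$ for any non-trivial finite $\Gamma\subset\mathrm{SU}(2)$. Kronheimer \cite{K1} describes a point of $M$ by four $|\Gamma|\times|\Gamma|$ matrices $X^\mu$, subject to constraints that depend on moduli $\zeta$. We obtain three results.

First, $|\Gamma|^{-1}\tr e^{\im k\cdot X}$ is an exact plane wave on $M$ for every null $k$. Its soft modes $W_p$ are labelled by $\Gamma$-invariant polynomials $p$ on $\C^2$, and have OPE
\begin{equation}\label{eq:OPE}
W_p(z_1)\,W_q(z_2)\sim\frac{1}{2z_{12}}\sum_{m\geq0}W_{C_m(p,q)}(z_2)\,.
\end{equation}
Here the sum is finite, $C_0$ is the flat Poisson bracket, and $C_m$ has degree $m$ in $\zeta(z_2)$. One formula, \eqref{eq:allorders}, gives every $C_m$ for every $\Gamma$. The leading correction has the closed form \eqref{eq:C2}.

Second, the two-graviton perturbiner can be written down exactly on \emph{any} hyperk\"ahler four-manifold; see \eqref{eq:perturbiner}. It has a simple collinear pole and no logarithms, and its residue is the Poisson bracket on the twistor fibre. This derives \eqref{eq:OPE} on space-time to all orders, and in particular completes the derivation of $W(\infty)$.

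Third, the modes of \eqref{eq:OPE} can form a loop algebra precisely when the three K\"ahler classes of $M$ are proportional. This is automatic for Eguchi-Hanson space, but fails for generic moduli for every other $\Gamma$. Moreover, the abstract Lie algebra of modes determines the metric of $M$ up to a constant factor.

\medskip

Section~\ref{sec:ALE} collects the facts we need about ALE spaces. In section~\ref{sec:twistor} we construct the scattering states and compute their algebra, and in section~\ref{sec:splitting} we derive it from the field equations. Section~\ref{sec:torelli} recovers the space-time from the algebra, using a lemma proved in appendix~\ref{app:iso}. Section~\ref{sec:discussion} describes what remains open.

\medskip

Several ingredients come from earlier work. The Poisson algebras of the individual fibres are the well-known deformations of Kleinian singularities \cite{CBH,EG}, and brackets of traces of quiver matrices are described by the necklace Lie algebra \cite{Ginzburg,BLB}. Traces of $e^{\im k\cdot X}$ are familiar from the couplings of D-branes to closed strings \cite{TvR}. Iterated integral formulae for deformed orbifold products were obtained by homological methods in \cite{SS}, and made explicit for $\Gamma=\Z_2$ in \cite{SSS}; our formula is similar in spirit. The use of perturbiners \cite{RS} to compute celestial OPEs on curved space follows \cite{BHS,CPS}. Other backgrounds studied so far include self-dual radiative spaces \cite{ABZ} and self-dual Taub-NUT \cite{ABMS}, where the OPE is undeformed, and spaces with a cosmological constant \cite{BH}.

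\medskip

We write $\la\lambda\kappa\ra=\lambda^\al\kappa_\al$ and $[vw]=v^\da w_\da=v_{\dot0}w_{\dot1}-v_{\dot1}w_{\dot0}$, and take undotted spinors to be covariantly constant. Given a dyad with $\la\al\beta\ra=1$ we set $\lambda=\beta+z\al$, so that $\la\al\lambda\ra=1$ and $\la12\ra=z_{12}$. The twistor fibre $M_\lambda$ is $M$ with the complex structure labelled by $\lambda$. A function is holomorphic on $M_\lambda$ when $\lambda^\al\nabla_{\al\da}f=0$, and for such functions we define
\begin{equation}\label{eq:holo}
\nabla_{\al\da}f=\lambda_\al f_\da\,,\qquad\qquad\{f,g\}=f^\da g_\da\,.
\end{equation}
This bracket is inverse to the holomorphic symplectic form $\omega_\lambda$ of $M_\lambda$.

\section{ALE spaces and their twistor fibres}\label{sec:ALE}

Let $\Gamma$ have order $N$ and act on dotted spinors. Let $R$ be its regular representation and $\tau=N^{-1}\tr_R$, so that $\tau(\gamma)=\delta_{\gamma,1}$ for $\gamma\in\Gamma$. Given four Hermitian matrices $X^\mu$ acting on $R$, set $B^\da=X^{\al\da}\lambda_\al$ and $B_v=v_\da B^\da$. Kronheimer's equations say that for all $\lambda$, $v$ and $w$
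\begin{equation}\label{eq:K}
\gamma B_v\gamma^{-1}=B_{\gamma v}\,,\qquad\qquad
[B_v,B_w]=[vw]\,\zeta(\lambda)\,,\qquad\qquad
\zeta(\lambda)=\sum_{\eta\neq1}\zeta_\eta(\lambda)\,\eta\,.
\end{equation}
Here $\zeta(\lambda)$ lies in the centre of the group algebra. It is quadratic in $\lambda$, and so packages three Hermitian central elements. The first equation defines a flat hyperk\"ahler space with metric $\tau(\dif X\cdot\dif X)$. The second fixes the moment map for the group $G$ of unitary matrices commuting with $\Gamma$, modulo scalars. The hyperk\"ahler quotient is $M$.

When $\zeta=0$ every solution is gauge equivalent to
\begin{equation}\label{eq:diag}
B_v|g\ra=\big((g^{-1}v)\cdot\mu\big)\,|g\ra\,,\qquad g\in\Gamma\,,\qquad\mu^\da=x^{\al\da}\lambda_\al\,,
\end{equation}
and the quotient is $\R^4/\Gamma$. We shall use the following published results.

\begin{enumerate}
\item[(a)] For generic $\zeta$ the quotient is a smooth ALE space, and every non-flat hyperk\"ahler ALE four-manifold arises in this way. It is diffeomorphic to the minimal resolution of $\C^2/\Gamma$, whose intersection form is minus the corresponding $ADE$ Cartan matrix. Its three K\"ahler classes are the images of the three components of $\zeta$ under a linear isomorphism \cite{K1,K2}.

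\item[(b)] If a diffeomorphism between two hyperk\"ahler ALE four-manifolds matches their three K\"ahler classes, then the manifolds are isometric \cite{K2}.

\item[(c)] For all but finitely many $\lambda$, the fibre $(M_\lambda,\omega_\lambda)$ is the smooth affine surface obtained by holomorphic symplectic reduction of the matrices $B^\da$ by $G_\C$ at level $\zeta(\lambda)$. In the remaining cases it is a resolution of this reduction \cite{K1,CS}.

\item[(d)] Treat $B^\da$ and $\zeta$ as variables of degrees $1$ and $2$, and let $\cA$ be the ring of $G_\C$-invariant polynomials in them, modulo \eqref{eq:K}. Then $\cA$ is a free graded $\C[\zeta]$-module, and evaluation on \eqref{eq:diag} identifies $\cA/(\zeta)$ with $\C[\mu]^\Gamma$ \cite{K1,CBH}.
\end{enumerate}

The three K\"ahler classes define a real linear map $L:\R^3\to H^2(M,\R)$. The period of the fibre $M_\lambda$ is
\begin{equation}\label{eq:period}
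\Pi(\lambda)=[\omega_\lambda]=L\,n(\lambda)\,,
\end{equation}
where $n(\lambda)\in\C^3$ is the null vector corresponding to $\lambda_\al\lambda_\beta$. We call the rank of $L$ the \emph{rank} of $M$. It equals $1$, $2$ or $3$, and for generic moduli it is $\min(3,b_2(M))$.

\section{Celestial chiral algebras from twistor space}\label{sec:twistor}

The twistor prescription of \cite{AMS,CP,BHS} takes the residue of the graviton OPE to be the Poisson bracket on $M_\lambda$, and that of the gluon OPE to be the pointwise product. In this section we evaluate both on scattering states. The prescription itself is derived in section~\ref{sec:splitting}.

\subsection{Scattering states}

Consider
\begin{equation}\label{eq:wave}
W(v)=\tau\big(e^{B_v}\big)\,.
\end{equation}
For $v=\im\tilde\kappa$ this is $\tau(e^{\im k\cdot X})$, with null momentum $k_{\al\da}=\lambda_\al\tilde\kappa_\da$. It is a gauge invariant entire function of $B^\da$, so it is holomorphic on $M_\lambda$. Since $M_\lambda$ is K\"ahler, it solves the wave equation on $M$ exactly. On the orbifold \eqref{eq:diag} it reduces to $N^{-1}\sum_\gamma e^{\im k\cdot\gamma x}$.

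The soft modes are the Taylor coefficients of \eqref{eq:wave} in $v$. For $p\in\C[\mu]^\Gamma$ we write
\begin{equation}
W_p=p(\p/\p v)\,W(v)\big|_{v=0}\,,
\end{equation}
which is the normalised trace of $p(B)$ in symmetric ordering. On \eqref{eq:diag} it equals $p(\mu)$. The scaling $(X,\zeta)\mapsto(tX,t^2\zeta)$ exchanges large distances for small $\zeta$, so for homogeneous $p$ we have $W_p=p(\mu)+O(|x|^{\deg p-2})$ at infinity. Thus $W(v)$ has the asymptotics of an orbifold plane wave, mode by mode. Adding lower modes to $W_p$ would preserve this property, and would change the basis but not the algebra.

By (d) and induction on degree, the $W_p$ form a $\C[\zeta]$-basis of $\cA$ as $p$ runs over a homogeneous basis of $\C[\mu]^\Gamma$. Hence there are unique maps $C_m$, of degree $m$ in $\zeta$, with
\begin{equation}\label{eq:Cm}
\{W_p,W_q\}=\sum_{m\geq0}W_{C_m(p,q)}\,,\qquad\deg C_m(p,q)=\deg p+\deg q-2m-2\,.
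\end{equation}

For $\Gamma=\Z_2$ the matrix $B_v$ is off-diagonal in the eigenbasis of $\eta=-1$, so $B_v^2=X^{\da\db}v_\da v_\db$ is a scalar. Then $W(\im\tilde\kappa)=\cos\sqrt{X^{\da\db}\tilde\kappa_\da\tilde\kappa_\db}$, which is the scattering state of \cite{BHS}. Writing $X,Y,Z$ for $X^{\dot0\dot0},X^{\dot1\dot1},X^{\dot0\dot1}$, we have $B^{\dot0}B^{\dot1}=Z+\zeta_{-1}\eta/2$. This gives \eqref{eq:quadric} with $c(\lambda)=\zeta_{-1}(\lambda)/2$.

\subsection{CCA for self-dual gravity}

The bracket of two invariant functions on a symplectic quotient can be computed before taking the quotient. It equals $\tau(F^\da F'_\da)$, where $F_\da$ and $F'_\da$ are the $\Gamma$-equivariant gradients of the two functions. Now $\dif W(v)=\tau(v_\da e^{B_v}\dif B^\da)$ and $W(\gamma v)=W(v)$, so the equivariant gradient of $W(v)$ is $N^{-1}\sum_\gamma(\gamma v)_\da e^{B_{\gamma v}}$. Therefore
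\begin{equation}\label{eq:bracket}
\{W(v),W(w)\}=\frac1N\sum_{\gamma\in\Gamma}[v\,\gamma w]\;\tau\big(e^{B_v}e^{B_{\gamma w}}\big)\,.
\end{equation}
It remains to expand the trace of a product of exponentials in plane waves.

To do so we consider more general traces. Think of a list $\bv=(v_1,\dots,v_n)$ of dotted spinors as a polygonal path with vertices $u_j=v_1+\dots+v_j$, starting at $u_0=0$ and ending at $|\bv|=u_n$. For $\gamma\in\Gamma$ define
\begin{equation}
T(\bv;\gamma)=\tau\big(e^{B_{v_1}}\cdots e^{B_{v_n}}\gamma\big)\,.
\end{equation}
We will straighten the path when $\gamma=1$, and shrink it to a point otherwise. Set
\begin{equation}\label{eq:apex}
(o,\ell)=\begin{cases}\big(0,\,|\bv|\big)&\gamma=1\,,\\[2pt]
\big((1-\gamma)^{-1}|\bv|,\,0\big)&\gamma\neq1\,,\end{cases}
\qquad\qquad A_j(\bv;\gamma)=[(u_j-o)\,v_j]\,.
\end{equation}
The inverse exists because no non-trivial element of $\mathrm{SU}(2)$ has eigenvalue $1$. For $\eta\in\Gamma$ and $s,t\in[0,1]$, define a new path
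\begin{equation}\label{eq:kink}
\bv^{j,\eta}_{s,t}=\big(sv_1,\dots,sv_{j-1},\;st\,v_j,\;s(1-t)\,\eta v_j,\;s\,\eta v_{j+1},\dots,s\,\eta v_n,\;(1-s)\,\eta\ell\big)\,.
\end{equation}
We claim that
\begin{equation}\label{eq:recursion}
T(\bv;\gamma)=\delta_{\gamma,1}W(|\bv|)+\sum_{\eta\neq1}\zeta_\eta\sum_{j=1}^nA_j(\bv;\gamma)\int_0^1 s\,\dif s\int_0^1\dif t\;T\big(\bv^{j,\eta}_{s,t};\eta\gamma\big)\,.
\end{equation}

To prove this, let $E_s=e^{sB_{v_1}}\cdots e^{sB_{v_n}}$ and $I(s)=\tau(E_s\,e^{(1-s)B_\ell}\gamma)$. Then $I(1)=T(\bv;\gamma)$ and $I(0)=\delta_{\gamma,1}W(|\bv|)$. Since $v_j=(u_j-o)-(u_{j-1}-o)$,
\begin{equation}
B_{v_j}e^{sB_{v_j}}=e^{sB_{v_j}}B_{u_j-o}-B_{u_{j-1}-o}\,e^{sB_{v_j}}+\big[B_{u_j-o},e^{sB_{v_j}}\big]\,,
\end{equation}
and by \eqref{eq:K} the commutator is
\begin{equation}\label{eq:duhamel}
\big[B_{u_j-o},e^{sB_{v_j}}\big]=sA_j\int_0^1\dif t\;e^{stB_{v_j}}\,\zeta\,e^{s(1-t)B_{v_j}}\,.
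\end{equation}
In $\dif E_s/\dif s$ the terms without commutators telescope to $E_sB_{|\bv|-o}+B_oE_s$. If $\gamma=1$, their contribution to $\dif I/\dif s$ cancels the derivative of $e^{(1-s)B_\ell}$. If $\gamma\neq1$, cyclicity of the trace turns their contribution into $\tau(E_sB_{|\bv|-o+\gamma o}\,\gamma)$, which vanishes by \eqref{eq:apex}. Only the terms \eqref{eq:duhamel} survive. Expanding $\zeta$ and moving each $\eta$ to the right rotates all later edges, which produces \eqref{eq:kink}. Integrating over $s$ gives \eqref{eq:recursion}.

\medskip

We now iterate \eqref{eq:recursion} in \eqref{eq:bracket}. Start from $\bv_0=(v,\gamma w)$ and $\gamma_0=1$. At step $a$, choose an edge $j_a$ of $\bv_{a-1}$ and an element $\eta_a\neq1$, and set $\bv_a=(\bv_{a-1})^{j_a,\eta_a}_{s_a,t_a}$ and $\gamma_a=\eta_a\gamma_{a-1}$, using the value of $\ell$ that belongs to $(\bv_{a-1};\gamma_{a-1})$. The result is
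\begin{equation}\label{eq:allorders}
\begin{aligned}
\{W(v),W(w)\}=\frac1N\sum_{\gamma\in\Gamma}[v\,\gamma w]&\sum_{m\geq0}\ \sum_{\eta_m\cdots\eta_1=1}\zeta_{\eta_1}\cdots\zeta_{\eta_m}\\
&\times\sum_{j_1,\dots,j_m}\int_{[0,1]^{2m}}\prod_{a=1}^m\Big(s_a\,\dif s_a\,\dif t_a\,A_{j_a}(\bv_{a-1};\gamma_{a-1})\Big)\,W(|\bv_m|)\,.
\end{aligned}
\end{equation}
The edges of each $\bv_a$ are linear in $(v,w)$ and each $A_j$ is quadratic, so the remainder after $m$ iterations starts at degree $2m+2$. Hence \eqref{eq:allorders} is exact as a power series in $(v,w)$, and the bracket of any two soft modes involves only finitely many terms.

Applying $p(\p/\p v)\,q(\p/\p w)$ at $v=w=0$ to the $m$th term gives $W_{C_m(p,q)}$. Each structure constant is therefore a finite sum of integrals of polynomials over a cube. The term $m=0$ is the flat bracket $C_0(p,q)=\p^\da p\,\p_\da q$. Since $\eta_1\neq1$, we have $C_1=0$.

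\subsection{The correction at order $\zeta^2$}

The leading correction can be written more compactly. With $G(s,t)=\min(s,t)-st$, we will show that
\begin{equation}\label{eq:C2}
C_2(p,q)(\mu)=-\frac12\sum_{\eta\neq1}\zeta_\eta\zeta_{\eta^{-1}}\int_0^1\!\dif s\int_0^1\!\dif t\;G(s,t)\,
\big(\p^\da\p^\db\p^\dc p\big)(\mu^\eta_s)\,\big(\p_\da\p_\db\p_\dc q\big)(\mu^\eta_t)\,,
\end{equation}
where $\mu_s^\eta=s\mu+(1-s)\eta\mu$ runs along the segment joining $\mu$ to its image.

By \eqref{eq:recursion}, $D=\tau(e^{B_v}e^{B_w})-W(v+w)$ starts at order $\zeta^2$. To find its leading coefficient, replace $\zeta$ by $\epsilon\zeta$ and evaluate $D$ on a family of solutions passing through \eqref{eq:diag} at $\epsilon=0$. Such a family exists for $\mu\neq0$, because the action is free there and so the moment map is a submersion. For generic $v$ the eigenvalues of $B_v$ are distinct. Conjugating by a matrix $1+O(\epsilon)$, we may therefore assume that $B_v=\mathrm{diag}(x_i)$ and $B_w=\mathrm{diag}(y_i)+\epsilon b$, with $b$ off-diagonal. At leading order \eqref{eq:K} gives $(x_i-x_j)b_{ij}=[vw]\zeta_{ij}$, where $\zeta_{ij}$ are the matrix elements of $\zeta$ on $R$.

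The two traces in $D$ agree at zeroth and first order in $b$. Expanding to second order and symmetrising in $i$ and $j$,
\begin{equation}
D=\frac{\epsilon^2}{2N}\sum_{i,j}b_{ij}b_{ji}\int_0^1\dif t\;e^{ty_i+(1-t)y_j}\Big(te^{x_i}+(1-t)e^{x_j}-e^{tx_i+(1-t)x_j}\Big)+O(\epsilon^3)\,.
\end{equation}
Since $G$ is the Dirichlet Green's function of $-\p_t^2$ on $[0,1]$, the expression in large brackets equals $(x_i-x_j)^2\int_0^1\dif s\,G(s,t)\,e^{sx_i+(1-s)x_j}$. Also $b_{ij}b_{ji}(x_i-x_j)^2=-[vw]^2\zeta_{ij}\zeta_{ji}$. Taking $i=g$ and $j=\eta^{-1}g$ in \eqref{eq:diag}, we obtain
\begin{equation}
D=-\frac{[vw]^2}{2}\sum_{\eta\neq1}\zeta_\eta\zeta_{\eta^{-1}}\int_0^1\!\dif s\int_0^1\!\dif t\;G(s,t)\,W\big(sv+tw+(1-s)\eta v+(1-t)\eta w\big)+O(\zeta^3)\,.
\end{equation}
Substituting into \eqref{eq:bracket} proves \eqref{eq:C2}.

\medskip

For $\Gamma=\Z_2$ we have $\mu_s^\eta=(2s-1)\mu$. If $p$ and $q$ have degrees $2a$ and $2b$, the integrals give
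\begin{equation}
C_2(p,q)=-\frac{c^2(\lambda)}{2(2a-1)(2b-1)(2a+2b-3)}\;\p^\da\p^\db\p^\dc p\;\p_\da\p_\db\p_\dc q\,.
\end{equation}
This is the first correction in the $W(\infty)$ relations of \cite{BHS}.

For $\Gamma=\Z_k$ the matrices $B^{\dot0}$ and $B^{\dot1}$ are weighted cyclic shifts in opposite directions. Their $k$th powers are scalars $X$ and $Y$, and $B^{\dot0}B^{\dot1}$ is diagonal with entries $Z-a_j(\lambda)$. Here $\sum_ja_j=0$, and the consecutive differences of the $a_j$ are the eigenvalues of $\zeta$. Thus
\begin{equation}\label{eq:GH}
XY=\prod_{j=1}^k\big(Z-a_j(\lambda)\big)\,,\qquad\{X,Z\}=kX\,,\qquad\{Y,Z\}=-kY\,.
\end{equation}
This is Hitchin's twistor space for the Gibbons-Hawking metric with centres $a_j$ \cite{Hitchin}. The rank of $M$ is the dimension of the affine span of the centres.

As a check on the $\eta$ dependence of \eqref{eq:C2}, take $k=3$, write $XY=Z^3+e_2Z-e_3$, and abbreviate $W_{(\mu^{\dot0})^a(\mu^{\dot1})^b}$ to $W[a,b]$. Evaluating the traces gives $W[4,1]=XZ$, $W[0,3]=Y$, $W[1,1]=Z$ and $W[3,3]=Z^3+(e_2Z-e_3)/10$. Then \eqref{eq:GH} implies
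\begin{equation}
\big\{W[4,1],W[0,3]\big\}=12\,W[3,3]+\frac{24}{5}\,e_2\,W[1,1]-\frac95\,e_3\,.
\end{equation}
In \eqref{eq:C2} we have $\sum_\eta\zeta_\eta\zeta_{\eta^{-1}}=-2e_2$, and the integrand is $144\,G(s,t)\,(1-3s(1-s))\,\mu^{\dot0}\mu^{\dot1}$. Its integral is $\frac{24}{5}\mu^{\dot0}\mu^{\dot1}$, in agreement with the middle term. The last term is cubic in $\zeta$ and has no counterpart on Eguchi-Hanson space.

\subsection{CCA for self-dual Yang-Mills}

For a Lie algebra $\fg$ with basis $t_a$, the soft gluons are $t_aW_p$ and their OPE is
\begin{equation}\label{eq:YMOPE}
(t_aW_p)(z_1)\,(t_bW_q)(z_2)\sim\frac{1}{2z_{12}}\,[t_a,t_b]\,\big(W_pW_q\big)(z_2)\,.
\end{equation}
The product on the right is a double trace, but it too can be reduced with \eqref{eq:recursion}. The projector $\pi=N^{-1}\sum_\gamma\gamma$ has rank one on $R$. Hence $\widetilde W(v)=\tr_R(\pi e^{B_v})$ obeys
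\begin{equation}\label{eq:product}
\widetilde W(v)=\sum_\gamma T(v;\gamma)\,,\qquad
\widetilde W(v)\widetilde W(w)=\tr_R\big(\pi e^{B_v}\pi e^{B_w}\big)=\frac1N\sum_{\gamma,\gamma'}T(v,\gamma w;\gamma')\,.
\end{equation}
Applying \eqref{eq:recursion} to the first equation gives $\widetilde W_p=W_{(1+U)p}$, with $U$ a $\C[\zeta]$-linear map that lowers the degree of $p$. So $W_p=\widetilde W_{(1-U+U^2-\cdots)p}$, and the series terminates. Applying \eqref{eq:recursion} to the second equation then gives all the structure constants of \eqref{eq:YMOPE}. For $\Gamma=\Z_2$ we have $U=0$.

\section{Splitting functions on a hyperk\"ahler background}\label{sec:splitting}

In this section $M$ is any hyperk\"ahler four-manifold, with Laplacian $\Delta=\nabla^{\al\da}\nabla_{\al\da}$. No symmetry or asymptotic condition is needed.

Locally the metric can be put in Pleba\'nski's second form, with reference spinor $\al$ \cite{Plebanski,DM}. Perturb the Pleba\'nski scalar by $\epsilon_1\delta\Theta_1+\epsilon_2\delta\Theta_2+\epsilon_1\epsilon_2\cP_{\rm GR}$. The heavenly equation then says that the $\delta\Theta_i$ are harmonic, and that the perturbiner obeys \cite{BHS}
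\begin{equation}\label{eq:GReq}
\Delta\cP_{\rm GR}=\tilde\p^\da\tilde\p^\db\delta\Theta_1\;\tilde\p_\da\tilde\p_\db\delta\Theta_2\,.
\end{equation}
The coordinate vector fields $\tilde\p_\da$ are the gradients of two functions holomorphic on $M_\al$. The corresponding equation in self-dual Yang-Mills is
\begin{equation}\label{eq:YMeq}
\Delta\cP_{\rm YM}=\big[\tilde\p^\da\delta\Phi_1,\tilde\p_\da\delta\Phi_2\big]\,.
\end{equation}
Let $f$ and $g$ be holomorphic on $M_{\lambda_1}$ and $M_{\lambda_2}$ respectively, and take the external states to be
\begin{equation}
\delta\Theta_1=\frac{f}{\la\al1\ra^4}\,,\quad\delta\Theta_2=\frac{g}{\la\al2\ra^4}\,,\qquad\qquad
\delta\Phi_1=\frac{t_af}{\la\al1\ra^2}\,,\quad\delta\Phi_2=\frac{t_bg}{\la\al2\ra^2}\,.
\end{equation}

\subsection{The exact perturbiner}

We claim that \eqref{eq:GReq} and \eqref{eq:YMeq} are solved by
\begin{equation}\label{eq:perturbiner}
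\cP_{\rm GR}=\frac{f^\da g_\da}{2\la12\ra\la\al1\ra^2\la\al2\ra^2}\,,\qquad\qquad
\cP_{\rm YM}=\frac{[t_a,t_b]\,fg}{2\la12\ra\la\al1\ra\la\al2\ra}\,.
\end{equation}

Suppose that $f$ is holomorphic on $M_\lambda$. Its Hessian is symmetric, so \eqref{eq:holo} gives $\lambda_\beta\nabla_{\al\da}f_\db=\lambda_\al\nabla_{\beta\db}f_\da$. It follows that
\begin{equation}\label{eq:hessian}
\nabla_{\al\da}f_\db=\lambda_\al f_{\da\db}\,,\qquad f_{\da\db}=f_{\db\da}\,.
\end{equation}
In particular $\Delta f=0$. Since $M$ is Ricci flat, $\Delta$ commutes with the gradient on scalars, and so $\Delta f_\da=0$ as well.

Applied with $\lambda=\al$, equation \eqref{eq:hessian} shows that the vector fields $\tilde\p_\da$ are parallel along one another. We may therefore read $\tilde\p_\da$ as $\al^\al\nabla_{\al\da}$, which makes \eqref{eq:GReq} and \eqref{eq:YMeq} global equations on $M$. Their right hand sides become
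\begin{equation}
\frac{f^{\da\db}g_{\da\db}}{\la\al1\ra^2\la\al2\ra^2}\qquad\text{and}\qquad\frac{[t_a,t_b]\,f^\da g_\da}{\la\al1\ra\la\al2\ra}\,.
\end{equation}
On the other hand, $f$, $g$, $f_\da$ and $g_\da$ are all harmonic, so the Leibniz rule gives
\begin{equation}
\Delta\big(f^\da g_\da\big)=2\la12\ra\,f^{\da\db}g_{\da\db}\,,\qquad\qquad\Delta(fg)=2\la12\ra\,f^\da g_\da\,.
\end{equation}
This proves the claim.

\medskip

The field equation fixes the perturbiner only up to a harmonic function. In Euclidean signature the source grows at infinity, so its convolution with the Green's function needs a prescription. We adopt \eqref{eq:perturbiner}, which is singled out in two ways.

First, it is the only \emph{local} solution, meaning the only one given by a bidifferential operator acting on $f$ and $g$. To see this, let $u^a$ and $y^b$ be holomorphic coordinates on $M_{\lambda_1}$ and $M_{\lambda_2}$, with $\la12\ra\neq0$. The difference of two local solutions is a finite sum $D=\sum D^{IJ}(x)\,\p_u^If\,\p_y^Jg$ that is harmonic for all $f$ and $g$. Each $\p_u^If$ and $\p_y^Jg$ is itself harmonic. Hence the terms of highest total order in $\Delta D$ have symbol
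\begin{equation}
2\la12\ra\,\big(\xi_a\xi'_b\,u^{a\,\da}y^b_\da\big)\,D_{\rm top}(\xi,\xi')\,.
\end{equation}
The factor in brackets is a non-degenerate bilinear form, and the jets of $f$ and $g$ at a point are arbitrary. So $D_{\rm top}=0$, and therefore $D=0$.

Second, it is the Green's function solution for wave packets. In ultrahyperbolic signature, where null momenta can be real, take $\lambda_1$ and $\lambda_2$ real. Then $(u,y)$ are real coordinates on $M$. On a coordinate box, choose $f(u)$ and $g(y)$ smooth and of compact support. The calculation above still applies, and \eqref{eq:perturbiner} has compact support in the box. Any Green's operator is a left inverse of $\Delta$ on test functions, so applying it to the source returns \eqref{eq:perturbiner}.

\subsection{The collinear limit}

Now let $f$ and $g$ be holomorphic functions on twistor space, such as $W_p$ and $W_q$. At a fixed space-time point, $f$, $g$, $f_\da$ and $g_\da$ depend holomorphically on $z$. Therefore
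\begin{equation}\label{eq:residue}
\cP_{\rm GR}=\frac{\{f,g\}(z_2)}{2z_{12}}+\text{regular}\,,\qquad\qquad
\cP_{\rm YM}=\frac{[t_a,t_b]\,(fg)(z_2)}{2z_{12}}+\text{regular}\,,
\end{equation}
where the remainders are holomorphic at $z_1=z_2$. The residues are again linearised states. On no hyperk\"ahler background are there logarithms or higher poles. For an ALE space, \eqref{eq:residue} and \eqref{eq:Cm} give the OPEs \eqref{eq:OPE} and \eqref{eq:YMOPE} to all orders in $\zeta$.

For flat plane waves $f^\da g_\da=-[12]\,e^{\im(k_1+k_2)\cdot x}$, and we recover the usual splitting function. On Eguchi-Hanson space, take $c(\lambda)=c\la\al\lambda\ra\la\lambda\beta\ra$. The contribution of \eqref{eq:C2} to the pole in \eqref{eq:perturbiner} is then, at leading order,
\begin{equation}
-\frac{c^2\la1\beta\ra\la2\beta\ra[12]^3}{4\la\al1\ra\la\al2\ra\la12\ra}\int_0^1\!\dif s\int_0^1\!\dif t\;\min(s,t)\big(1-\max(s,t)\big)\sin(t\,k_1\!\cdot x)\sin(s\,k_2\!\cdot x)\,.
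\end{equation}
This is the pole obtained from Feynman integrals in section 5.2 of \cite{BHS}, including its coefficient.

\section{Recovering the space-time from its CCA}\label{sec:torelli}

After absorbing a factor of $2$, the Laurent modes of \eqref{eq:OPE} form the Lie algebra
\begin{equation}\label{eq:modes}
\fL=\C[z,z^{-1}]\otimes\C[\mu]^\Gamma\,,\qquad\qquad[z^ap,z^bq]=z^{a+b}\sum_{m\geq0}C_m(p,q)\big|_{\zeta=\zeta(z)}\,.
\end{equation}
Its definition involves the dyad, through the points $z=0,\infty$. Equivalently, $\fL=\cA\otimes_{\C[\zeta]}\C[z,z^{-1}]$ is the ring of polynomial functions on the twistor fibres over $\C^*$, equipped with the fibrewise Poisson bracket. The gluon modes form $\fg\otimes\fL$, where now only the product on $\fL$ is used.

By (d), this ring is finitely generated and filtered, with associated graded ring $\C[z,z^{-1}]\otimes\C[\mu]^\Gamma$. So it is a domain, its fibres are irreducible, and its units have degree zero. We write $\fL_{\rm gen}=\fL\otimes_{\C[z,z^{-1}]}\C(z)$ for the ring of the generic fibre, and $\omega$ for its symplectic form.

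\subsection{The algebra determines the metric}\label{subsec:metric}

We will prove the following.
\begin{quote}
\emph{Let $M$ and $M'$ be hyperk\"ahler ALE spaces, each with any choice of dyad. Suppose that $\fL\cong\fL'$ as complex Lie algebras, or that $\fg\otimes\fL\cong\fg\otimes\fL'$ for a simple Lie algebra $\fg$. Then $M$ and $M'$ are isometric after a constant rescaling.}
\end{quote}
The isomorphism is not assumed to respect $z$, the degree of the modes, or the product. The scale itself cannot be recovered, since rescaling $\zeta$ can be undone by rescaling the generators.

The first step is to produce a ring isomorphism $F:\fL_{\rm gen}\to\fL'_{\rm gen}$ with
\begin{equation}\label{eq:F}
F(z)=m(z')\,,\qquad\qquad F(\omega)=\rho(z')\,\omega'\,,
\end{equation}
where $m$ is a M\"obius transformation and $\rho$ is a non-zero rational function. For gravity this is done in appendix~\ref{app:iso}. For Yang-Mills, consider the linear maps on $\fg\otimes\fL$ that commute with every adjoint action. By Schur's lemma they act only on the second factor, and they are then the multiplications by elements of $\fL$. A Lie isomorphism therefore induces a ring isomorphism $F:\fL\to\fL'$. It preserves the subring generated by the units, which is $\C[z,z^{-1}]$. The ratio $F(\omega)/\omega'$ is a unit in $\fL'_{\rm gen}$, and so depends only on $z'$. This gives \eqref{eq:F}.

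Both $F$ and its inverse are determined by their values on finitely many generators. By (c), for all but finitely many $z'$ they specialise to a biholomorphism $\psi_{z'}:M'_{z'}\to M_{m(z')}$ that pulls $\omega$ back to $\rho(z')\omega'$. There are only countably many isomorphisms $H^2(M,\Z)\to H^2(M',\Z)$, so infinitely many of the $\psi_{z'}$ induce the same one, say $\sigma$. The relation
\begin{equation}\label{eq:periods}
\sigma\,\Pi(m(z'))=\rho(z')\,\Pi'(z')
\end{equation}
then holds for infinitely many $z'$. Both sides are rational, so it holds identically.

We must now turn this complex relation into a real one. The map $m$ acts on null vectors through some $S\in\mathrm{SO}(3,\C)$. Absorbing a factor into $\rho$, equation \eqref{eq:periods} becomes $\sigma LS\,n(\lambda)=\rho(\lambda)L'n(\lambda)$. Null vectors span $\C^3$, so $\sigma L$ and $L'$ have the same image, and hence the same rank.

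If the rank is $1$, each of $\sigma L$ and $L'$ is a real covector on $\R^3$ times one and the same class. They therefore agree after a rotation and a positive rescaling.

If the rank is at least $2$, the kernel of each map is zero or is spanned by a real vector, and so contains no null vector. Then $\rho$ has neither zeros nor poles on $\CP^1$ and is constant. Thus $\sigma LS=\rho L'$, and consequently
\begin{equation}
(\sigma L)(\sigma L)^{T}=\rho^2\,L'L'^{\,T}\,.
\end{equation}
The two Gram matrices are real, non-zero and positive semi-definite, so $\rho$ is real. Real maps with the same Gram matrix differ by an orthogonal transformation, so $\sigma Lr=\rho L'$ for some $r\in\mathrm{O}(3)$. Changing the signs of both $r$ and $\rho$ if necessary, we may take $r\in\mathrm{SO}(3)$.

We may also take $\rho>0$, because $M$ has a diffeomorphism acting as $-1$ on $H^2$. Indeed, $M$ is a plumbing of copies of $T^*S^2$ along the Dynkin diagram. Place the plumbing points on the equators, and reflect every sphere in its equator.

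In all cases, after rotating the complex structures of $M$ and rescaling the metric of $M'$, there is a diffeomorphism matching the three K\"ahler classes. The statement follows from (b).

\subsection{When is the CCA a loop algebra?}

The answer depends only on the rank.
\begin{quote}
\emph{If $M$ has rank $1$ then $\fL$ is a loop algebra for a suitable dyad. If $M$ has rank $2$ or $3$ then, for every dyad, $\fL$ is not isomorphic to $\mathfrak h[t,t^{-1}]$ for any Lie algebra $\mathfrak h$.}
\end{quote}

In rank $1$, $\zeta(\lambda)$ is a fixed central element times a quadratic with two antipodal roots. Choosing these roots as the dyad gives $\zeta(z)=z\zeta_0$, so that $C_m$ is proportional to $z^m$. If $-1\in\Gamma$, all invariant polynomials have even degree. By \eqref{eq:Cm}, the generators $z^{1-\deg p/2}\,p$ then have constant structure constants. The only other groups are cyclic. For these, \eqref{eq:allorders} is covariant under the diagonal $\C^*$ that commutes with $\Gamma$, so $C_m$ lowers the degree in each of $\mu^{\dot0}$ and $\mu^{\dot1}$ by $m+1$. The generators $z^{1-a}(\mu^{\dot0})^a(\mu^{\dot1})^b$ then have constant structure constants.

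Conversely, suppose that $\fL\cong\mathfrak h[t,t^{-1}]$. Multiplication by $t$ is an invertible map $\mathsf T$ on $\fL$ with $\mathsf T\{f,g\}=\{\mathsf Tf,g\}$. By the last paragraph of appendix~\ref{app:iso}, it acts on every bracket as multiplication by one non-zero rational function $r(z)$. The automorphism $\varphi$ induced by $t\mapsto2t$ obeys $\varphi\mathsf T=2\mathsf T\varphi$. Let $F$ and $m$ be associated to $\varphi$ as in \eqref{eq:F}. For any non-zero bracket $b$, equation \eqref{eq:semilinear} gives
\begin{equation}
F(r)\,\varphi b=\varphi(\mathsf Tb)=2r\,\varphi b\,.
\end{equation}
Thus $r\circ m=2r$, and $m$ has infinite order.

Now apply \eqref{eq:periods} with $M'=M$. Since $\sigma$ is an isometry of a definite lattice, it has finite order. So some power of $m$ preserves the map $z\mapsto[\Pi(z)]\in\mathbb P(H^2(M,\C))$. If the rank is at least $2$ this map is non-constant, and each of its fibres has at most two points. Then $m$ has finite order, which is a contradiction.

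\medskip

Eguchi-Hanson space has $b_2=1$, which explains the loop algebra of \cite{BHS}. For the Gibbons-Hawking spaces \eqref{eq:GH}, a loop algebra arises exactly when the centres are collinear. The simplest example that is not a loop algebra has three centres at the vertices of a triangle. There the modulus $e_2^3/e_3^2$ of the twistor fibre varies over the celestial sphere, and no redefinition of the generators removes the $z$ dependence of the structure constants.

\section{Discussion}\label{sec:discussion}

On any hyperk\"ahler background, the tree-level OPE of the positive helicity states considered here is linear and has only a simple pole. On ALE spaces we have computed it completely. The geometry enters through the dependence of the structure constants on the point of the celestial sphere, and this dependence is enough to reconstruct the metric.

The reconstruction does rely on the ALE condition. Over $\C^*$, the twistor space of multi-Taub-NUT is given by the same equation \eqref{eq:GH}, and only the patching differs. If soft modes there are taken to be polynomials in $X$, $Y$ and $Z$, then \eqref{eq:residue} gives the algebra of the ALE space with the same centres. The length of the asymptotic circle is then invisible to the OPE. For one centre the fibres are $\C^2$, which is consistent with the undeformed OPE found in \cite{ABMS}.

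We have not treated the Moyal deformation, for which \cite{BHS} found the algebras $W(\mu)$ on Eguchi-Hanson space. The natural candidate on a general ALE space comes from adding a multiple of the identity to $\zeta(\lambda)$ in \eqref{eq:K}, which leads to the non-commutative algebras of \cite{CBH}. We have not derived this from the Moyal deformed field equations. Loop corrections also lie outside our analysis. The explicit states \eqref{eq:wave} may help with the form factors on self-dual Einstein backgrounds that are needed for the one-loop amplitudes discussed in \cite{BC}.

\appendix

\section{Isomorphisms of mode algebras}\label{app:iso}

Here we show that a Lie algebra isomorphism $\varphi:\fL\to\fL'$ gives a ring isomorphism $F$ as in \eqref{eq:F}. That the Lie structure of a Poisson algebra determines the underlying space is a known principle; see \cite{AG} for symplectic manifolds. We include a direct proof in the form we need, for algebraic families of surfaces.

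Let $K$ and $K'$ be the fraction fields of $\fL$ and $\fL'$, and let $\dif$ be the exterior derivative along the fibres. The fibrewise one-forms make up a two dimensional vector space over $K$, and $\{f,g\}=\dif f\wedge\dif g/\omega$. An element of $\fL$ is central exactly when $\dif f=0$. Since the fibres are irreducible, the kernel of $\dif$ on $K$ is $\C(z)$. The same statements hold for $\fL'$.

We use the following observation twice. Let $Q$ be a homogeneous polynomial map of degree $n$ from $\fL$ to one-forms over $K'$, such that $\dif\varphi f\wedge Q(f)=0$ for all $f$. Then $Q(f)=H(f)\,\dif\varphi f$ for a unique polynomial map $H:\fL\to K'$ of degree $n-1$. To see this, restrict $f$ to any finite dimensional subspace containing a non-commuting pair. The two components $\xi_1,\xi_2$ of $\dif\varphi f$ are non-proportional linear forms in $f$ with coefficients in $K'$, so they are coprime polynomials. The identity $\xi_1Q_2=\xi_2Q_1$ then forces $Q_i=H\xi_i$. By uniqueness, the maps $H$ obtained on different subspaces agree.

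\medskip

Since $\{f,f^2\}=0$, the observation applies to $Q(f)=\dif\varphi(f^2)$. After polarising, we obtain a linear map $F:\fL\to K'$ with
\begin{equation}\label{eq:leibniz}
\dif\varphi(fg)=F(f)\,\dif\varphi g+F(g)\,\dif\varphi f\,.
\end{equation}

This map is multiplicative. Expanding $\dif\varphi(f^2g)$ in the two possible ways gives
\begin{equation}
\big(F(f^2)-F(f)^2\big)\,\dif\varphi g=\big(F(fg)-F(f)F(g)\big)\,\dif\varphi f\,.
\end{equation}
If $\{f,g\}\neq0$ the two one-forms are independent, so $F(fg)=F(f)F(g)$. This identity is bilinear and holds for generic pairs, so it holds for all pairs.

It is also injective. If $F(f)=0$, then \eqref{eq:leibniz} shows that $\varphi(f^2g)$ is central for every $g$. So $f^2g$ is central for every $g$, which forces $f=0$. Thus $F$ extends to an embedding of fields $K\to K'$.

Next let $b=\{f,g\}\neq0$. From $2fb=\{f^2,g\}$ and \eqref{eq:leibniz} we get $\varphi(fb)=F(f)\,\varphi b$. Differentiating this and comparing with \eqref{eq:leibniz},
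\begin{equation}
\dif F(f)=\frac{F(b)}{\varphi b}\,\dif\varphi f\,.
\end{equation}
The same equation holds with $f$ replaced by $g$. So for non-central $f$ the one-forms $\dif F(f)$ and $\dif\varphi f$ are proportional, with a non-zero ratio that is the same for any two non-commuting elements. Given two non-central elements, there is a third that commutes with neither. The ratio is therefore a single element $\rho\in K'$, and by linearity
\begin{equation}\label{eq:rho}
\dif F(f)=\rho\,\dif\varphi f\,,\qquad\qquad F(\{f,g\})=\rho\,\varphi\{f,g\}
\end{equation}
for all $f$ and $g$. Differentiating the first equation gives $\dif\rho\wedge\dif\varphi f=0$ for all $f$. Hence $\rho\in\C(z')$, and $F(f)-\rho\,\varphi f\in\C(z')$. In particular, $F$ maps $\C(z)$ into $\C(z')$ and $\fL_{\rm gen}$ into $\fL'_{\rm gen}$.

For $h\in\C[z,z^{-1}]$ and any bracket $b=\{f,g\}$, the product $hb=\{hf,g\}$ is also a bracket. So \eqref{eq:rho} gives
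\begin{equation}\label{eq:semilinear}
\varphi(hb)=F(h)\,\varphi b\,.
\end{equation}
Let $\bar F$ be the map associated in the same way to $\varphi^{-1}$. Clearing the denominator of $F(h)$ in \eqref{eq:semilinear} and applying $\varphi^{-1}$ gives $\bar F(F(h))=h$. The same holds with the roles exchanged, so $F$ restricts to an isomorphism $\C(z)\to\C(z')$, which is a M\"obius transformation. The image of $\fL_{\rm gen}$ then contains $\C(z')$ and every $\varphi f$, so it is all of $\fL'_{\rm gen}$. Finally, \eqref{eq:rho} implies $\{Ff,Fg\}=\rho\,F(\{f,g\})$, which says that $F(\omega)=\rho\,\omega'$. This proves \eqref{eq:F}.

\medskip

Lastly, let $\mathsf T$ be a linear map on $\fL$ with $\mathsf T\{f,g\}=\{\mathsf Tf,g\}$. Then $\dif f\wedge\dif\mathsf Tf=0$. The observation above, with $n=1$ and $\varphi$ the identity, gives $\dif\mathsf Tf=r\,\dif f$ for a single $r\in K$. Differentiating shows that $r\in\C(z)$, and so $\mathsf T\{f,g\}=r\{f,g\}$.

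\begin{thebibliography}{99}

\bibitem{GHPS} A.~Guevara, E.~Himwich, M.~Pate and A.~Strominger, \emph{Holographic symmetry algebras for gauge theory and gravity}, arXiv:2103.03961.

\bibitem{Strominger} A.~Strominger, \emph{$w_{1+\infty}$ and the celestial sphere}, arXiv:2105.14346.

\bibitem{AMS} T.~Adamo, L.~Mason and A.~Sharma, \emph{Celestial $w_{1+\infty}$ symmetries from twistor space}, SIGMA \textbf{18} (2022) 016.

\bibitem{CP} K.~Costello and N.~M.~Paquette, \emph{Celestial holography meets twisted holography: 4d amplitudes from chiral correlators}, arXiv:2201.02595.

\bibitem{BHS} R.~Bittleston, S.~Heuveline and D.~Skinner, \emph{The celestial chiral algebra of self-dual gravity on Eguchi-Hanson space}, arXiv:2305.09451.

\bibitem{Heuveline} S.~Heuveline, \emph{Celestial chiral algebras and self-dual gravity}, PhD thesis, arXiv:2507.00772.

\bibitem{K1} P.~B.~Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Diff. Geom. \textbf{29} (1989) 665.

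\bibitem{CBH} W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998) 605.

\bibitem{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002) 243.

\bibitem{Ginzburg} V.~Ginzburg, \emph{Non-commutative symplectic geometry, quiver varieties, and operads}, Math. Res. Lett. \textbf{8} (2001) 377.

\bibitem{BLB} R.~Bocklandt and L.~Le~Bruyn, \emph{Necklace Lie algebras and noncommutative symplectic geometry}, Math. Z. \textbf{240} (2002) 141.

\bibitem{TvR} W.~Taylor and M.~Van~Raamsdonk, \emph{Multiple D0-branes in weakly curved backgrounds}, hep-th/9904095.

\bibitem{SS} A.~A.~Sharapov and E.~D.~Skvortsov, \emph{A simple construction of associative deformations}, arXiv:1803.10957.

\bibitem{SSS} A.~Sharapov, E.~Skvortsov and A.~Sukhanov, \emph{Deformation quantization of the simplest Poisson orbifold}, arXiv:2207.08916.

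\bibitem{RS} A.~A.~Rosly and K.~G.~Selivanov, \emph{Gravitational SD perturbiner}, hep-th/9710196.

\bibitem{CPS} K.~Costello, N.~M.~Paquette and A.~Sharma, \emph{Burns space and holography}, arXiv:2306.00940.

\bibitem{ABZ} T.~Adamo, W.~Bu and B.~Zhu, \emph{Infrared structures of scattering on self-dual radiative backgrounds}, arXiv:2309.01810.

\bibitem{ABMS} T.~Adamo, G.~Bogna, L.~Mason and A.~Sharma, \emph{Graviton scattering on self-dual black holes}, arXiv:2507.18605.

\bibitem{BH} G.~Bogna and S.~Heuveline, \emph{Towards celestial chiral algebras of self-dual black holes}, arXiv:2408.14324.

\bibitem{K2} P.~B.~Kronheimer, \emph{A Torelli-type theorem for gravitational instantons}, J. Diff. Geom. \textbf{29} (1989) 685.

\bibitem{CS} H.~Cassens and P.~Slodowy, \emph{On Kleinian singularities and quivers}, in \emph{Singularities}, Progr. Math. \textbf{162}, Birkh\"auser (1998) 263.

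\bibitem{Hitchin} N.~J.~Hitchin, \emph{Polygons and gravitons}, Math. Proc. Camb. Phil. Soc. \textbf{85} (1979) 465.

\bibitem{Plebanski} J.~F.~Pleba\'nski, \emph{Some solutions of complex Einstein equations}, J. Math. Phys. \textbf{16} (1975) 2395.

\bibitem{DM} M.~Dunajski and L.~J.~Mason, \emph{Hyper-K\"ahler hierarchies and their twistor theory}, Commun. Math. Phys. \textbf{213} (2000) 641.

\bibitem{BC} R.~Bittleston and K.~Costello, \emph{Scattering in instanton backgrounds}, arXiv:2602.17538.

\bibitem{AG} C.~J.~Atkin and J.~Grabowski, \emph{Homomorphisms of the Lie algebras associated with a symplectic manifold}, Compositio Math. \textbf{76} (1990) 315.

\end{thebibliography}

\end{document}
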